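\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\mcd}{mcd}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Monotonicity and the categorical filtration]{Monotonicity of weak factorizations and the categorical filtration of Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

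\begin{abstract}
Bernardara proved that the birational transformations of a smooth projective variety with motivic categorical dimension at most $d$ form a group. We give a simpler proof, which uses neither the Grothendieck ring of varieties nor a motivic measure. For a suitable preorder, such a transformation is factored by a monotone closed path, and every step of that path can therefore be reversed. We also shorten the proof that the resulting filtration of the Cremona group is strict, and obtain this over any field of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure a birational map is to look at the centers of the blow-ups needed to factor it. For complex threefolds this idea goes back to Frumkin \cite{frumkin}, who filtered the Cremona group by the genus of the centers. In any dimension, Orlov's blow-up formula \cite{orlov} suggests measuring the centers by their derived categories. This point of view is familiar from rationality problems (see \cite{kuznetsov}), where it led to the notion of categorical representability \cite{BB}.

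Starting from this notion, Bernardara \cite{B} attaches to a smooth projective variety $Z$ an integer $\mcd(Z)$, its \emph{motivic categorical dimension}. It depends only on the class $I(Z)$ of $\Db(Z)$ in the Grothendieck group $PT(k)$ of dg categories. A birational map $\phi$ satisfies $\mcd(\phi)\leq d$ if it has a weak factorization in which the center of every blow-\emph{down} has $\mcd\leq d$. The birational transformations of $X$ with this property form a set $\Bir_d(X)$. Since nothing is asked of the blow-\emph{ups}, the main point of the following theorem is stability under inversion.

\begin{thmintro}[{\cite[Thms.~1 and 3.5]{B}}]\label{thm:A}
Let $X$ be a smooth projective variety. For every $d\geq-1$, the set $\Bir_d(X)$ is a subgroup of $\Bir(X)$. It is $\Aut(X)$ for $d=-1$, and it is $\Bir(X)$ for $d\geq\dim X-2$. Moreover, $\mcd(\phi^{-1})=\mcd(\phi)$ for every birational map $\phi:X\dashrightarrow Y$ of smooth projective varieties with $I(X)=I(Y)$.
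\end{thmintro}

This is Theorem \ref{thm:main} below. The only earlier proof we know is that of \cite{B}. It uses Bittner's presentation \cite{bittner} of the Grothendieck ring of varieties to write an identity involving all the centers, weighted by classes of projective spaces. It then transports the identity to the ring $PT(k)$ by the motivic measure of Bondal, Larsen and Lunts \cite{BLL}, and extracts the individual centers by positivity.

We keep Bernardara's idea of using positivity in $PT(k)$, but apply it to one blow-up at a time. We define a preorder on varieties for which a blow-up always goes up, and a blow-down goes up exactly when its center has $\mcd\leq d$. An element of $\Bir_d(X)$ is then factored by a closed path which always goes up. By transitivity the reversed path goes up as well, and this proves the theorem.

The Grothendieck ring of varieties, Bittner's theorem, the product on $PT(k)$, the motivic measure and the identity among the centers are no longer needed. Apart from weak factorization, on which the definition rests, we use two facts: Orlov's formula and, only for $d=-1$, the nonvanishing of Hochschild homology. Both already enter the original proof, the first through the construction of the measure. The argument also shows exactly how far the hypothesis $I(X)=I(Y)$ can be relaxed, see Corollary \ref{cor:sharp}.

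\medskip

The second theorem of \cite{B} says that no step of the filtration of the Cremona group collapses. It is proved there over algebraically closed subfields of $\mathbb{C}$, a restriction we do not need.

\begin{thmintro}\label{thm:B}
Over any field of characteristic zero, and for any $n\geq 2$, all the inclusions
$$\Bir_{-1}(\PP^n)\subset\Bir_0(\PP^n)\subset\dots\subset\Bir_{n-2}(\PP^n)$$
are strict.
\end{thmintro}

This follows from Theorem \ref{thm:strict}. As in \cite{B}, we detect a Calabi--Yau hypersurface by Hochschild homology, and we raise the dimension by taking a product with a projective space. The proof in \cite{B} studies the base locus of an involution. We instead multiply one coordinate by a polynomial and follow the divisor which this map contracts. The use of contracted divisors comes from the Hudson--Pan theorem \cite{pan} and from Lamy's treatment, following a suggestion of Cantat, of Frumkin's genus \cite{lamy}. Lin and Shinder \cite{LS} have developed it into an additive invariant of birational maps.

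\medskip

Throughout, $k$ is a field of characteristic zero, and varieties are integral $k$-schemes. The proofs take definitions from \cite{B}, but none of its results. Numbered references to \cite{B} follow the arXiv version.

\section{Noncommutative preliminaries}

We recall the definitions and state the standard facts that we need. A \emph{category} means a smooth and proper pretriangulated dg category over $k$, and equivalences are quasi-equivalences. For a smooth projective $k$-scheme $V$, the category $\Db(V)$ carries its usual dg enhancement.

\subsection{The Grothendieck group of categories}

The abelian group $PT(k)$ of \cite{BLL} has one generator $I(\ka)$ for each equivalence class of categories, and one relation $I(\ka)=I(\kb)+I(\kc)$ for each semiorthogonal decomposition $\ka=\langle\kb,\kc\rangle$. We put $I(V)=I(\Db(V))$, so that $I(\emptyset)=0$.

For $a,b\in PT(k)$, write $a\leq b$ if $b-a$ is \emph{effective}, that is, the class of a category. As direct sums of categories exist, $\leq$ is a preorder and inequalities can be added. We never assume that $\leq$ is antisymmetric.

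Let $V$ be a smooth projective variety, and let $\widetilde V$ be its blow-up along a smooth subvariety $Z$ of codimension $c\geq2$. By Orlov \cite{orlov}, $\Db(\widetilde V)$ has a semiorthogonal decomposition into one copy of $\Db(V)$ and $c-1$ copies of $\Db(Z)$, and $\Db(V\times\PP^m)$ has one into $m+1$ copies of $\Db(V)$. The embeddings are Fourier--Mukai functors, so they lift to the enhancements. Hence
\begin{align}
I(\widetilde V)&=I(V)+(c-1)\,I(Z),\label{eq:blowup}\\
I(V\times\PP^m)&=(m+1)\,I(V).\label{eq:product}
\end{align}
The second formula is needed only for Theorem \ref{thm:B}.

\subsection{Hochschild numbers}

The Hochschild homology of a category is finite dimensional, and it is additive for semiorthogonal decompositions (see \cite{shklyarov,tabuada}). Thus $\ka\mapsto\dim_k HH_p(\ka)$ defines a homomorphism $hh_p:PT(k)\to\ZZ$ which preserves $\leq$. For $V$ smooth and projective, the Hochschild--Kostant--Rosenberg decomposition \cite{weibel} gives
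\begin{equation}\label{eq:hkr}
hh_p(I(V))=\sum_q\dim_k H^q(V,\Omega_V^{p+q}).
\end{equation}

\subsection{Motivic categorical dimension of varieties}

Let $d\geq0$. A category is \emph{representable in dimension $d$} if it has a semiorthogonal decomposition in which each component is equivalent to an admissible subcategory of some $\Db(W)$, with $W$ a smooth projective variety of dimension at most $d$. Let $R_d\subset PT(k)$ be the set of classes of these categories, and put $R_{-1}=\{0\}$. Each $R_d$ contains $0$ and is closed under addition, again by direct sums.

\begin{definition}[{\cite[\S2.2]{B}}]
For $d\geq0$, let $PT_d(k)$ be the subgroup of $PT(k)$ generated by the effective summands of elements of $R_d$, that is, by the elements $a$ such that $0\leq a\leq\rho$ for some $\rho\in R_d$. For a nonempty smooth projective scheme $Z$, let $\mcd(Z)$ be the least $d\geq0$ with $I(Z)\in PT_d(k)$. Put $\mcd(\emptyset)=-1$.
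\end{definition}

For nonempty $Z$ we have $I(Z)\in R_{\dim Z}$, and so $\mcd(Z)\leq\dim Z$.

\begin{lemma}\label{lem:bound}
Let $Z$ be a smooth projective scheme and $d\geq-1$. Then $\mcd(Z)\leq d$ if and only if $I(Z)\leq\rho$ for some $\rho\in R_d$.
\end{lemma}

\begin{proof}
Let $d\geq0$. If $I(Z)\leq\rho$, then $I(Z)$ is one of the generators of $PT_d(k)$. Conversely, each generator is bounded above by an element of $R_d$, and its negative is bounded above by $0$. Adding these inequalities, every element of $PT_d(k)$ is bounded above by an element of $R_d$.

Let $d=-1$. If $I(Z)\leq0$, then $\dim H^0(Z,\ko_Z)\leq hh_0(I(Z))\leq0$ by \eqref{eq:hkr}, so $Z$ is empty. The converse is clear.
\end{proof}

\section{Motivic categorical dimension of birational maps}

\subsection{Definition and the subgroup theorem}

From now on, a \emph{blow-up} of a smooth projective variety is either the blow-up of a smooth subvariety of codimension at least $2$, or an isomorphism. An isomorphism has empty center, and satisfies \eqref{eq:blowup} with $c=2$. A \emph{weak factorization} of a birational map $\phi:X\dashrightarrow Y$ of smooth projective varieties is a diagram of blow-ups
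\begin{equation}\label{eq:wf}
X=X_0\xleftarrow{\ b_1\ }Y_1\xrightarrow{\ c_1\ }X_1\xleftarrow{\ b_2\ }\cdots\xleftarrow{\ b_r\ }Y_r\xrightarrow{\ c_r\ }X_r=Y
\end{equation}
such that $\phi=c_r\circ b_r^{-1}\circ\dots\circ c_1\circ b_1^{-1}$. Every such $\phi$ has one \cite{AKMW,AT}. We write $B_i$ for the center of $b_i$ and $C_i$ for the center of $c_i$.

\begin{definition}[{\cite[Defs.~3.1 and 3.4]{B}}]
The integer $\mcd(\phi)$ is the minimum of $\max_i\mcd(C_i)$ over all weak factorizations of $\phi$. For $d\geq-1$, put $\Bir_d(X)=\{\phi\in\Bir(X)\mid\mcd(\phi)\leq d\}$.
\end{definition}

Concatenating factorizations gives
\begin{equation}\label{eq:comp}
\mcd(\psi\circ\phi)\leq\max\{\mcd(\phi),\mcd(\psi)\}.
\end{equation}
To deal with inverses, we introduce the following relation.

\begin{definition}
For $d\geq-1$ and smooth projective schemes $V$ and $W$, write $V\preceq_d W$ if $I(V)\leq I(W)+\rho$ for some $\rho\in R_d$.
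\end{definition}

This is a preorder, because $R_d$ contains $0$ and is closed under addition.

\begin{lemma}\label{lem:step}
Let $\widetilde V\to V$ be a blow-up with center $Z$. Then $V\preceq_d\widetilde V$. Moreover, $\widetilde V\preceq_d V$ if and only if $\mcd(Z)\leq d$.
\end{lemma}

\begin{proof}
By \eqref{eq:blowup}, the difference $I(\widetilde V)-I(V)=(c-1)I(Z)$ is effective, so $V\preceq_d\widetilde V$. If $\widetilde V\preceq_d V$, then $I(Z)\leq(c-1)I(Z)\leq\rho$ for some $\rho\in R_d$. Conversely, if $I(Z)\leq\rho\in R_d$, then $(c-1)I(Z)\leq(c-1)\rho\in R_d$, so $\widetilde V\preceq_d V$. Now apply Lemma \ref{lem:bound}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be smooth projective varieties.
\begin{enumerate}
\item[(i)] If $I(X)=I(Y)$, then $\mcd(\phi^{-1})=\mcd(\phi)$ for every birational map $\phi:X\dashrightarrow Y$.
\item[(ii)] For $d\geq-1$, the set $\Bir_d(X)$ is a subgroup of $\Bir(X)$. It is $\Aut(X)$ for $d=-1$, and $\Bir(X)$ for $d\geq\dim X-2$.
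\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $\mcd(\phi)\leq d$, and choose a factorization \eqref{eq:wf} with $\mcd(C_i)\leq d$ for all $i$. Lemma \ref{lem:step} gives
\begin{equation}\label{eq:chain}
X=X_0\preceq_d Y_1\preceq_d X_1\preceq_d\dots\preceq_d Y_r\preceq_d X_r=Y.
\end{equation}
The hypothesis gives $Y\preceq_d X$, which closes this chain into a loop. Going round the loop from $Y_i$, we get $Y_i\preceq_d X_{i-1}$. By Lemma \ref{lem:step} again, $\mcd(B_i)\leq d$ for all $i$. Reading \eqref{eq:wf} from right to left, we conclude that $\mcd(\phi^{-1})\leq d$. Exchanging $\phi$ and $\phi^{-1}$ gives the equality.

(ii) The set $\Bir_d(X)$ contains $\Aut(X)$. It is closed under composition by \eqref{eq:comp}, and under inversion by (i). For $d=-1$, all the $C_i$ and all the $B_i$ in the factorization just considered are empty, so $\phi$ is an automorphism. For $d\geq\dim X-2$, every nonempty center satisfies $\mcd(C_i)\leq\dim C_i\leq d$, so $\Bir_d(X)=\Bir(X)$.
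\end{proof}

This completes the proof of Theorem \ref{thm:A}. The same chain compares $\phi$ and $\phi^{-1}$ with no assumption on $I(X)$ and $I(Y)$.

\begin{corollary}\label{cor:sharp}
Let $\phi:X\dashrightarrow Y$ be a birational map of smooth projective varieties with $\mcd(\phi)\leq d$. Then $\mcd(\phi^{-1})\leq d$ if and only if $Y\preceq_d X$.
\end{corollary}

\begin{proof}
The proof of $\mcd(\phi^{-1})\leq d$ above used only $Y\preceq_d X$. Conversely, if $\mcd(\phi^{-1})\leq d$, then the chain \eqref{eq:chain} for $\phi^{-1}$ gives $Y\preceq_d X$.
\end{proof}

\subsection{Cremona transformations of prescribed dimension}

Fix $0\leq d\leq n-2$. Put $f=x_1$ if $d=0$, and
$$f=1+x_1^{d+2}+\dots+x_{d+1}^{d+2}\qquad\text{if }d\geq1.$$
The closure $F\subset\PP^{d+1}$ of $\{f=0\}\subset\mathbb{A}^{d+1}$ is a point or a Fermat hypersurface. In both cases it is a smooth variety of dimension $d$ with trivial canonical bundle, so $H^0(F,\Omega_F^d)\neq0$. Theorem \ref{thm:B} is an immediate consequence of the next statement.

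\begin{theorem}\label{thm:strict}
The Cremona transformation $\phi\in\Bir(\PP^n)$ given on $\mathbb{A}^n$ by
$$\phi(x_1,\dots,x_n)=(x_1,\dots,x_{d+1},\;f\cdot x_{d+2},\;x_{d+3},\dots,x_n)$$
satisfies $\mcd(\phi)=d$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $D\subset\PP^n$ be the closure of $\{f=0\}\subset\mathbb{A}^n$. This prime divisor is birational to $F\times\PP^{n-d-1}$, and $\phi$ contracts it. Follow its strict transform along any weak factorization \eqref{eq:wf} of $\phi$. Each $b_i^{-1}$ is an isomorphism at the generic point of every prime divisor, and so is each $c_i$, except for its own exceptional divisor. Hence, for some $i$, the strict transform of $D$ is the exceptional divisor of $c_i$, which is a projective bundle over $C_i$. So $C_i$ is stably birational to $F$. The space $H^0(\Omega^d)$ is a stable birational invariant of smooth projective varieties, and therefore $hh_d(I(C_i))>0$ by \eqref{eq:hkr}.

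On the other hand, every $\rho\in R_{d-1}$ is bounded above by a possibly empty sum of classes $I(W)$ with $\dim W<d$. So $hh_d(\rho)\leq0$ by \eqref{eq:hkr}, and $I(C_i)\leq\rho$ is impossible. By Lemma \ref{lem:bound}, $\mcd(C_i)\geq d$. As the factorization was arbitrary, $\mcd(\phi)\geq d$.

\smallskip
\emph{Upper bound.} Let $\psi\in\Bir(\PP^{d+2})$ be given by the first $d+2$ coordinates of $\phi$. The centers of a weak factorization of $\psi$ have dimension at most $d$, so $\mcd(\psi)\leq d$. We may therefore assume that $m=n-d-2$ is positive. Multiplying this factorization by $\PP^m$ and using \eqref{eq:product}, we get $\mcd(\psi\times\id_{\PP^m})\leq d$.

We have $\phi=\sigma^{-1}\circ(\psi\times\id)\circ\sigma$, where $\sigma:\PP^n\dashrightarrow\PP^{d+2}\times\PP^m$ is the identity on $\mathbb{A}^n$. With $x=(x_1,\dots,x_{d+2})$ and $y=(x_{d+3},\dots,x_n)$, it is given by
$$\sigma[t:x:y]=([t:x],[t:y]),\qquad\sigma^{-1}([s:x],[u:y])=[su:ux:sy].$$
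The base ideal sheaf of $\sigma$ is $(t,x)\cdot(t,y)$, which defines two disjoint linear subspaces of codimension at least $2$. That of $\sigma^{-1}$ is $u\cdot(s,x)+s\cdot(u,y)=(u,s)$, which defines $\PP^{d+1}\times\PP^{m-1}$. The graph of $\sigma$ is the blow-up of either base ideal. This gives weak factorizations of $\sigma$ and $\sigma^{-1}$ whose centers have $\mcd\leq0$, by \eqref{eq:product}. Now \eqref{eq:comp} gives $\mcd(\phi)\leq d$.
\end{proof}

\end{document}
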